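\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathbf g}
\newcommand\Oo{\mathcal O}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\sla{\mathrm{sl}_2}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\smat[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{A Short Proof of Effective Siegel's Theorem for Modular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu and Illengo showed that Siegel's theorem is effective for modular curves with finitely many possible exceptions, only one of which has prime power level. We give a short proof that enumerates no subgroups, and we lower the bound for the levels of the exceptions.
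\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Consider a smooth projective curve~$X$ over a number field~$K$, a non-constant function $x\in K(X)$ and a finitely generated subring~$R$ of~$K$, and put
$$
X(R,x)=\{P\in X(K): x(P)\in R\}.
$$
Following~\cite{BI11}, we call the couple $(X,x)$ \textsl{Siegelian} when~$X$ has positive genus or~$x$ has three or more distinct poles over~$\bar\Q$.

\begin{theo}[Siegel \cite{Si29}; see \cite{Se97} for general~$R$]
For a Siegelian couple, the set $X(R,x)$ is finite.
\end{theo}

The classical proofs offer no way of finding this set. The phrase \textsl{Siegel's theorem is effective for $(X,x)$} will mean that the couple is Siegelian and that $X(R,x)$ can be effectively determined for every field of definition~$K$ and every~$R$. Baker's method achieves this in a number of cases. We shall need the following one, due to Bilu and to Dvornicich and Zannier; a proof is in~\cite{Bi95}.

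\begin{theo}\label{T.galois}
If $\g(X)\geqslant1$ and the extension $\bar\Q(X)/\bar\Q(x)$ is Galois, then Siegel's theorem is effective for $(X,x)$.
\end{theo}

Only extensions of degree~$2$ and~$3$ will occur, so what we really use is the effective solution of the equations $y^2=f(x)$ and $y^3=f(x)$, going back to Baker~\cite{Ba69} and Brindza~\cite{Br84}.

Now let~$\Gamma$ be a congruence subgroup of $\SL(\Z)$. On the modular curve~$X_\Gamma$ we always measure integrality by the modular invariant~$j$, whose poles are the cusps. The curves $X(n)$ were treated by Kubert and Lang~\cite{KL81}, and the curves $X_1(n)$ and $X_0(n)$ by Bilu~\cite{Bi95,Bi02}. Bilu and Illengo~\cite{BI11} then dealt with almost all~$\Gamma$. The purpose of this note is to give a short proof of their two main theorems, in the following form.

\begin{theo}\label{T.power}
There is a group~$\Gamma^\ast$ of exact level~$25$ with the following property. If~$\Gamma$ has prime power level and $\pm\Gamma$ is not conjugate to~$\Gamma^\ast$, then~$X_\Gamma$ is non-Siegelian or Siegel's theorem is effective for it. This alternative holds, in particular, whenever the exact level of~$\Gamma$ is a prime power other than~$25$.
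\end{theo}

\begin{theo}\label{T.mixed}
Siegel's theorem is effective for~$X_\Gamma$ unless the exact level of~$\Gamma$ divides
$2^{8}\cdot3^3\cdot5^3\cdot7^2\cdot11\cdot13$.
\end{theo}

These are Theorems~1.3 and~1.4 of~\cite{BI11}, where the last number is $2^{20}\cdot3^7\cdot5^3\cdot7^2\cdot11\cdot13$.

The proof in~\cite{BI11} classifies the groups of prime power level to which Bilu's ``three cusps criterion'' does not apply. It rests on inspections at the primes up to~$11$, at the levels $2^s$ with $s\leqslant6$, and at the levels $3^2$, $3^3$, $3^4$, $5^2$, $5^3$, $7^2$ and~$13^2$. These are not carried out in that article, which refers to a separate text of Illengo for details. Mixed levels are then handled by a study of subgroups of direct products.

We keep from~\cite{BI11} the use of that criterion, the reduction modulo successive powers of~$p$, and the division into ``unipotent'' and ``semi-simple'' cases. The classification is replaced by four observations.
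\begin{enumerate}
\item The genus formula alone disposes of every level up to~$11$.
\item By Theorem~\ref{T.galois}, the alternative ``non-Siegelian or effective'' passes to normal subgroups. This settles the powers of~$2$ and~$3$ without identifying a single group.
\item For $p\geqslant5$, one application of the transfer homomorphism settles the unipotent case.
\item For mixed levels it suffices to raise a parabolic element to a suitable power.
\end{enumerate}
No result of~\cite{BI11} is assumed, and no table of congruence subgroups (such as~\cite{CP03}) or machine computation is used. We do not recover the list of non-Siegelian curves obtained in~\cite{BI11} as a by-product, and we have nothing to add about the integral points of~$X_{\Gamma^\ast}$.

The later work of Sha~\cite{Sha} and Cai~\cite{Ca22} makes Bilu's criterion quantitative. In a different direction, Mello \cite[Section~1]{Me26} reports a recent preprint of OpenAI, and an announcement of Alp\"oge, on an effective form of Vojta's conjecture for points of bounded degree. That far deeper statement would make Siegel's theorem effective for all curves. We have not examined these works, and they play no part here.

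\subsection{Notation and Conventions}

The letters~$\Gamma$ and~$\Delta$ stand for congruence subgroups of $\SL(\Z)$. The \textsl{exact level} of~$\Gamma$ is the least~$n$ with $\Gamma\supset\Gamma(n)$. We write $\pm\Gamma$ for $\Gamma\cdot\{\pm I\}$. Replacing~$\Gamma$ by $\pm\Gamma$, or by a conjugate in $\SL(\Z)$, does not change the couple $(X_\Gamma,j)$.

We call~$\Gamma$ \textsl{effective} if Siegel's theorem is effective for~$X_\Gamma$. We call it \textsl{good} if it is effective or~$X_\Gamma$ is non-Siegelian.

Put $T=\smat1101$ and $\mu(\Gamma)=[\SL(\Z):\pm\Gamma]$, and let $\nu_\infty(\Gamma)$ be the number of cusps. The \textsl{width} of the cusp $\gamma\infty$ is the least $w>0$ with $\gamma T^w\gamma^{-1}\in\pm\Gamma$. It is the order of the pole of~$j$ there, so the widths add up to $\mu(\Gamma)$.

We denote by~$\sla$ the matrices of trace~$0$. The nilpotent matrices
$$
N_1=\smat0100,\qquad N_2=\smat00{-1}0,\qquad N_3=\smat{-1}1{-1}1
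$$
form a basis of $\sla(\Z)$, and each $I+N_i$ is conjugate to~$T$. For a prime~$p$ dividing~$a$, the map $I+aM\mapsto M\bmod p$ is an isomorphism
\begin{equation}\label{E.lie}
\Gamma(a)/\Gamma(ap)\cong\sla(\F_p).
\end{equation}
For the transfer and the Schur--Zassenhaus theorem, see \cite[Chapters~3 and~5]{Is08}.

\subsection{Plan of the Article}

Section~\ref{S.cusps} recalls Bilu's criterion and draws a few consequences from it and from Theorem~\ref{T.galois}. Prime levels occupy Section~\ref{S.prime}. Theorem~\ref{T.power} is proved in Section~\ref{S.power}, and Theorem~\ref{T.mixed} in Section~\ref{S.mixed}.

\section{The Criteria}\label{S.cusps}

Besides Theorem~\ref{T.galois}, our only Diophantine input is the ``three cusps criterion''.

\begin{theo}[Bilu {\cite{Bi95}, \cite[Proposition~12]{Bi02}}]\label{T.cusps}
Suppose that some congruence subgroup of~$\Gamma$ (possibly~$\Gamma$ itself) has three or more cusps and contains every elliptic element of~$\Gamma$. Then~$\Gamma$ is effective.
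\end{theo}

The next lemma is standard.

\begin{lemm}\label{L.pull}
Let $f\colon X\to Y$ be a non-constant morphism of curves, and let~$x$ and~$y$ be non-constant functions on~$X$ and~$Y$, all defined over~$\bar\Q$. Suppose that every pole of $y\circ f$ is a pole of~$x$. If Siegel's theorem is effective for $(Y,y)$, then it is effective for $(X,x)$.
\end{lemm}

\begin{proof}
The couple $(X,x)$ is Siegelian, since $\g(X)\geqslant\g(Y)$ and~$x$ has at least as many poles as~$y$. Enlarge~$K$ so that everything is defined over it. The function $y\circ f$ is integral over $K[x]$, hence over $\Oo_S[x]$ for an explicit ring of $S$-integers $\Oo_S\supset R$. As~$\Oo_S$ is integrally closed,~$f$ maps $X(R,x)$ into $Y(\Oo_S,y)$. Its fibres are finite and computable.
\end{proof}

In particular, \textsl{a congruence subgroup of an effective group is effective}.

\begin{lemm}\label{L.good}
The group~$\Gamma$ is good in each of the following cases:
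\begin{enumerate}
\item[(a)] $\g(X_\Gamma)\leqslant1$;
\item[(b)] $\Gamma$ is a normal subgroup of a good group~$\Delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
A Siegelian curve of genus~$0$ has at least three cusps, so Theorem~\ref{T.cusps} applies to it. Let therefore $\g(X_\Gamma)\geqslant1$. By Theorem~\ref{T.galois} and Lemma~\ref{L.pull}, it is enough to find a function~$x$ with poles only at cusps and with $\bar\Q(X_\Gamma)/\bar\Q(x)$ Galois.

In case~(a), which is the theorem of Baker and Coates~\cite{BC70}, take a function whose only pole is a double pole at a cusp. In case~(b) there is nothing to prove if~$\Delta$ is effective. Otherwise~$X_\Delta$ has genus~$0$, and we take a coordinate on~$X_\Delta$ with its pole at a cusp.
\end{proof}

If $\Gamma\supset\Gamma(n)$, then no width exceeds~$n$. This gives the inequality on which all our estimates rest:
\begin{equation}\label{E.index}
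\mu(\Gamma)\leqslant n\,\nu_\infty(\Gamma).
\end{equation}

\begin{lemm}\label{L.small}
Every group of exact level at most~$11$ is good.
\end{lemm}

\begin{proof}
We may assume $\nu_\infty\leqslant2$. Dropping the elliptic terms in the genus formula \cite[Proposition~1.40]{Sh71} and using~\eqref{E.index}, we find
$$
\g\leqslant1+\frac\mu{12}-\frac{\nu_\infty}2\leqslant1+\frac{5\nu_\infty}{12}<2 .
$$
Now apply Lemma~\ref{L.good}(a).
\end{proof}

\begin{lemm}\label{L.char}
Let $\Gamma\supset\pm\Gamma(n)$ and $\mu(\Gamma)>n$. Suppose that a non-trivial homomorphism defined on~$\Gamma$ kills $\Gamma(n)$ and all elements of finite order. Then~$\Gamma$ is effective.
\end{lemm}

\begin{proof}
The kernel contains $\pm\Gamma(n)$ and has index greater than~$2n$ in $\SL(\Z)$. By~\eqref{E.index} it has at least three cusps, and Theorem~\ref{T.cusps} applies.
\end{proof}

Recall that the finite orders occurring in $\SL(\Z)$ all divide~$12$. Our last tool is a theorem of Fricke and Wohlfahrt~\cite{Wo64}, whose proof is short enough to include.

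\begin{lemm}\label{L.wohl}
Let~$\Gamma$ have exact level~$n$. Then~$\Gamma$ contains all conjugates of~$T^a$ if and only if $n\mid a$.
\end{lemm}

\begin{proof}
The integers~$a$ with this property form a subgroup of~$\Z$ containing~$n$. If it is larger than~$n\Z$, it contains $a=n/p$ for some prime~$p$, and then~$\Gamma$ contains the three matrices $I+aN_i$. These generate $\Gamma(a)/\Gamma(ap)$: by~\eqref{E.lie} if $p\mid a$, and because this quotient is $\SL(\F_p)$ if $p\nmid a$. Hence $\Gamma\supset\Gamma(a)$, which contradicts the minimality of~$n$.
\end{proof}

\section{The Prime Levels}\label{S.prime}

\begin{theo}\label{T.prime}
A group $\Gamma\ni-I$ of exact prime level~$p$ is good. It is effective if $p\geqslant17$.
\end{theo}

We use Dickson's classical description of a proper subgroup~$G$ of $\SL(\F_p)$, for~$p$ odd; see \cite[Propositions~15 and~16]{Se72}. If~$p$ divides~$|G|$, then~$G$ preserves a line of~$\F_p^2$. If not, then the image~$\bar G$ of~$G$ in $\mathrm{PSL}_2(\F_p)$ is cyclic or dihedral of order at most $2(p+1)$, or has order $12$, $24$ or~$60$.

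\begin{proof}[Proof of Theorem~\ref{T.prime}]
By Lemma~\ref{L.small} and Theorem~\ref{T.cusps} we may assume that $p\geqslant13$ and $\nu_\infty(\Gamma)\leqslant2$, so that $\mu=\mu(\Gamma)\leqslant2p$. Let~$G$ be the image of~$\Gamma$ modulo~$p$. Then $|\bar G|=p(p^2-1)/(2\mu)$.

Suppose that $p\nmid|G|$. Then~$\mu$ is~$p$ or~$2p$, so $|\bar G|$ is $(p^2-1)/2$ or $(p^2-1)/4$. Both numbers exceed $2(p+1)$. They are~$84$ and~$42$ for $p=13$, and exceed~$60$ for $p\geqslant17$. This is impossible.

So, after conjugation, $\Gamma\subset\Gamma_0(p)$. As $\Gamma_0(p)$ has index $p+1$ and $\mu\leqslant2p$, the two groups are equal. The curve $X_0(13)$ has genus~$0$. For $p\geqslant17$ we argue as in~\cite{Bi02}: the character $\smat abcd\mapsto a^{12}\bmod p$ of $\Gamma_0(p)$ is non-trivial, and Lemma~\ref{L.char} applies with $n=p$.
\end{proof}

\section{The Prime Power Levels}\label{S.power}

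We prove the following refinement of Theorem~\ref{T.power}. The group~$\Gamma^\ast$ is defined in Subsection~\ref{SS.semi}.

\begin{theo}\label{T.refined}
Let $\Gamma\ni-I$ have exact level $q=p^e$, and suppose that it is not conjugate to~$\Gamma^\ast$. Then~$\Gamma$ is good. It is effective if $q>16$.
\end{theo}

In view of Theorems~\ref{T.cusps} and~\ref{T.prime}, we assume in Subsections \ref{SS.red}--\ref{SS.two} that
$$
\Gamma\ni-I,\qquad \nu_\infty(\Gamma)\leqslant2,\qquad \text{$\Gamma$ has exact level $q=p^e$ with $e\geqslant2$.}
$$

\subsection{Reductions}\label{SS.red}

Let $G\subset\SL(\F_p)$ be the image of~$\Gamma$. For $s\geqslant1$ put
$$
\Gamma_s=\Gamma\cdot\Gamma(p^s),\qquad V_s=\{M\bmod p:\ I+p^sM\in\Gamma\},\qquad d_s=[\sla(\F_p):V_s].
$$
By~\eqref{E.lie}, $V_s$ is a subspace of $\sla(\F_p)$, stable under conjugation by~$G$, and $[\Gamma_s:\Gamma_{s+1}]=d_s$. Each~$\Gamma_s$ has at most two cusps, so~\eqref{E.index} reads
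\begin{equation}\label{E.tower}
\mu(\Gamma_s)=\mu(\Gamma_1)\,d_1\cdots d_{s-1}\leqslant2p^s .
\end{equation}
The following facts are familiar from Serre \cite[Chapter~IV]{Se68}; compare also \cite[Subsection~4.3]{BI11}. We write $[M,M']=MM'-M'M$.

\begin{lemm}\label{L.V}
\begin{enumerate}
\item[(a)] If $p^s>2$, then $V_s\subset V_{s+1}$.
\item[(b)] $[V_s,V_s]\subset V_{2s}$.
\item[(c)] If $V_s=\sla(\F_p)$, then $e\leqslant s$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $p^s>2$, the binomial formula gives $(I+p^sM)^p\equiv I+p^{s+1}M\pmod{p^{s+2}}$, whence~(a). The commutator of $I+p^sM$ and $I+p^sM'$ is congruent to $I+p^{2s}[M,M']$ modulo~$p^{2s+1}$, whence~(b).

The first congruence remains true for $p^s=2$ when $M^2\equiv0\pmod2$, and the nilpotent matrices span $\sla(\F_p)$. So in all cases $d_s=1$ implies $d_{s+1}=1$. Thus $d_s=1$ gives $\Gamma_s=\Gamma_{s+1}=\dots=\Gamma$, which is~(c).
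\end{proof}

For odd~$p$ the form $\mathrm{Tr}(MM')$ on $\sla(\F_p)$ is non-degenerate and invariant under conjugation. The symbol~$\perp$ refers to this form.

\begin{lemm}\label{L.plane}
Let~$p$ be odd. Then $V_1=A^\perp$ for a matrix $A\neq0$ that spans a $G$-stable line, and $\mu(\Gamma_1)\leqslant2p$.
\end{lemm}

\begin{proof}
We have $d_1>1$ by Lemma~\ref{L.V}(c), and $d_1<p^3$ by~\eqref{E.tower}. Hence one of the spaces~$V_1$ and~$V_1^\perp$ is a $G$-stable line~$\gen A$.

If~$A$ is nilpotent, then~$G$ preserves $\ker A$, so $\mu(\Gamma_1)\geqslant p+1$. Otherwise~$A$ is invertible, and comparing determinants shows that every element of~$G$ conjugates~$A$ to~$\pm A$. The centralizer of~$A$ in $\SL(\F_p)$ is the group of elements of norm~$1$ in $\F_p[A]$. Its order is $p+1$ if this algebra is a field, and $p-1$ if not. Therefore
\begin{equation}\label{E.cartan}
|G|\leqslant2(p+1),\qquad \mu(\Gamma_1)\geqslant p(p-1)/2\qquad\text{($A$ invertible).}
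\end{equation}
In both cases $\mu(\Gamma_1)\geqslant3$. The inequality $\mu(\Gamma_1)d_1\leqslant2p^2$ now forces $d_1=p$ and $\mu(\Gamma_1)\leqslant2p$. So~$V_1$ is a plane, namely~$A^\perp$.
\end{proof}

\subsection{The ``unipotent'' case}

When the matrix~$A$ is nilpotent, we conjugate~$\Gamma$ so that $\gen A=\gen{N_1}$. Then $\Gamma\subset\Gamma_0(p)$, and~$V_1$ consists of the upper triangular matrices of trace~$0$. The first proposition covers $p=3$, and also part of the case $p=2$.

\begin{prop}\label{P.23}
Let $p\leqslant3$ and $\Gamma\subset\Gamma_0(p)$. Then~$\Gamma$ is good. It is effective if $q>16$.
\end{prop}

\begin{proof}
The quotient $\Gamma_0(p)/{\pm\Gamma(q)}$ is a $p$-group. So~$\Gamma$ is joined to $\Gamma_0(p)$ by a chain of subgroups, each normal of index~$p$ in the next. By Lemmas~\ref{L.small} and~\ref{L.good}(b), $\Gamma$ is good.

It remains to show that $q\leqslant16$ when~$X_\Gamma$ has genus~$0$. The curve $X_0(p)$ has two cusps, of widths~$1$ (at~$\infty$) and~$p$, and each of them has a single preimage on~$X_\Gamma$. Hence, in suitable coordinates, the covering $X_\Gamma\to X_0(p)$ is $x\mapsto x^d$, and the cusps of~$\Gamma$ have widths~$d$ and~$pd$. This covering is cyclic, so~$\Gamma$ contains all commutators of $\Gamma_0(p)$.

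Choose $\delta\in\Gamma_0(p)$ congruent to $\smat500{1/5}$ modulo~$q$. Then $\delta T\delta^{-1}T^{-1}\equiv T^{24}\pmod q$, so $T^{24}\in\Gamma$ and $d\mid24$. Both widths thus divide~$24p$, and Lemma~\ref{L.wohl} gives $q\mid24p$. Therefore~$q$ divides~$16$ or~$9$.
\end{proof}

\begin{prop}\label{P.transfer}
If $p\geqslant5$ and~$A$ is nilpotent, then~$\Gamma$ is effective.
\end{prop}

\begin{proof}
The image of~$\Gamma_2$ in $\SL(\Z/p^2\Z)$ is an extension of~$G$ by~$V_1$. The $G$-stable line $\gen{N_1}\subset V_1$ is a normal subgroup of this image; let~$H$ be the quotient. Then~$H$ is an extension of~$G$ by the group $Z=V_1/\gen{N_1}$ of order~$p$. Moreover~$Z$ is central, because conjugating one upper triangular matrix by another does not change its diagonal.

A Sylow $p$-subgroup~$P$ of~$H$ contains~$Z$ and has order at most~$p^2$, so it is abelian. The transfer $H\to P$ sends each $z\in Z$ to $z^{[H:P]}$, and is therefore non-trivial. The resulting homomorphism $\Gamma_2\to P$ kills $\Gamma(p^2)$. It also kills the elements of finite order, as $p\nmid12$. Finally, $\mu(\Gamma_2)=p\,\mu(\Gamma_1)>p^2$. By Lemma~\ref{L.char} the group~$\Gamma_2$ is effective, and hence so is~$\Gamma$.
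\end{proof}

\subsection{The ``semi-simple'' case}\label{SS.semi}

We first define the exceptional group. Let $A^\ast=\smat0210\in\sla(\F_5)$. The algebra $\F_5[A^\ast]$ is a field, so the determinant maps its unit group onto~$\F_5^\times$. Hence every $\mathrm{GL}_2(\F_5)$-conjugate of~$A^\ast$ is already an $\SL(\F_5)$-conjugate. This applies to~$-A^\ast$, so the stabilizer~$G^\ast$ of the line $\gen{A^\ast}$ in $\SL(\F_5)$ has order~$12$.

Let $\widetilde G$ be the preimage of~$G^\ast$ in $\SL(\Z/25\Z)$. It has the normal subgroup $U=\{I+5M: M\perp A^\ast\}$. By the Schur--Zassenhaus theorem it also has a subgroup~$C$ of order~$12$, unique up to conjugacy. We define~$\Gamma^\ast$ as the preimage of~$CU$ in $\SL(\Z)$. This is the group of genus~$2$ singled out in \cite[Subsection~4.5]{BI11}.

\begin{prop}\label{P.semi}
If~$p$ is odd and~$A$ is invertible, then $q=9$ or~$\Gamma$ is conjugate to~$\Gamma^\ast$.
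\end{prop}

\begin{proof}
Over~$\F_{p^2}$ we can diagonalize~$A$. Then~$A^\perp$ is spanned by~$N_1$ and~$N_2$, whose bracket lies outside~$A^\perp$. So the plane~$V_1$ is not closed under brackets. Since~$V_2$ contains both~$V_1$ and $[V_1,V_1]$, it is the whole of $\sla(\F_p)$, and $e=2$ by Lemma~\ref{L.V}(c).

Lemma~\ref{L.plane} and~\eqref{E.cartan} give $p(p-1)/2\leqslant2p$, that is, $p\leqslant5$. Let $p=5$. Then $\mu(\Gamma_1)=10$ and $|G|=12$, so $\F_5[A]$ is a field and~$G$ is the full stabilizer of~$\gen A$. After scaling~$A$ we have $A^2=2I$, and after conjugating~$\Gamma$ we have $A=A^\ast$. The image of~$\Gamma$ modulo~$25$ is now an extension of~$G^\ast$ by~$U$. By Schur--Zassenhaus it equals~$C'U$ with $|C'|=12$, and so it is conjugate to~$CU$ in~$\widetilde G$.
\end{proof}

\subsection{The case $p=2$}\label{SS.two}

If $|G|\leqslant2$, then~$\Gamma$ is conjugate to a subgroup of $\Gamma_0(2)$, and Proposition~\ref{P.23} applies. Otherwise~$G$ has an element of order~$3$.

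\begin{prop}\label{P.2}
If $p=2$ and~$3$ divides~$|G|$, then $q\leqslant16$ and~$\Gamma$ is good.
\end{prop}

\begin{proof}
The eight elements of $\sla(\F_2)$ are $0$, $I$, the~$N_i$ and the $I+N_i$. An element of order~$3$ permutes the basis $N_1,N_2,N_3$ cyclically. Hence a proper $G$-stable subspace contains no~$N_i$, and must be one of
$$
0,\qquad \gen I,\qquad W=\{0,\ I+N_1,\ I+N_2,\ I+N_3\}.
$$
Note that $I=[I+N_1,I+N_2]$ lies in $[W,W]$.

By Lemma~\ref{L.small} we may assume $e\geqslant4$, so that $V_1$, $V_2$ and~$V_3$ are proper. Since $-I\in\Gamma$, we have $V_1=\gen I$ and $d_1=4$. Then~\eqref{E.tower} with $s=4$ gives $d_2d_3\leqslant8$. Together with $V_2\subset V_3$, this leaves only $V_2=V_3=W$. Now~$V_4$ contains~$W$ and $[W,W]$, so $V_4=\sla(\F_2)$ and $e=4$.

Finally,~$\Gamma$ has index $d_3=2$ in~$\Gamma_3$, which is good by Lemma~\ref{L.small}. So~$\Gamma$ is good by Lemma~\ref{L.good}(b).
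\end{proof}

\subsection{Proof of Theorem~\ref{T.power}}

Propositions~\ref{P.23}--\ref{P.2} cover all cases, the level~$9$ in Proposition~\ref{P.semi} being good by Lemma~\ref{L.small}. This proves Theorem~\ref{T.refined}. Applying it to $\pm\Gamma$, we obtain the main assertion of Theorem~\ref{T.power}.

For the last assertion, suppose that $\pm\Gamma$ is conjugate to~$\Gamma^\ast$, and let~$n$ be the exact level of~$\Gamma$. Then $25\mid n$, and~$\Gamma$ contains all conjugates of~$T^{50}$. By Lemma~\ref{L.wohl} we have $n\mid50$. So $n=25$ if~$n$ is a prime power. \qed

\section{The Mixed Levels}\label{S.mixed}

Let now~$\Gamma$ be any group of exact level~$n$; it need not contain~$-I$. Let~$k$ be the least common multiple of~$2$ and of the numbers $\ell^2-1$, where~$\ell$ runs over the prime divisors of~$n$.

\begin{lemm}\label{L.mixed}
Write $n=qm$, where~$q$ is a prime power coprime to~$m$, and let~$r$ be the exact level of $\pm\Gamma\cdot\Gamma(q)$. Then~$q$ divides~$kr$.
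\end{lemm}

\begin{proof}
The group $\SL(\Z/\ell^f\Z)$ has order $\ell^{3f-2}(\ell^2-1)$. Hence the even number $a=km^3$ is a multiple of the exponent of $\SL(\Z/m\Z)$.

Let~$u$ be a conjugate of~$T$. By the definition of~$r$, some $\gamma\in\Gamma$ satisfies $\gamma\equiv\pm u^r\pmod q$. Then $\gamma^a\equiv u^{ra}$ modulo~$q$. The same holds modulo~$m$, where both sides are~$I$. Thus $u^{ra}\in\Gamma$ for every~$u$. By Lemma~\ref{L.wohl}, $n$ divides $ra=rkm^3$, and so~$q$ divides~$kr$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.mixed}}

Suppose that~$\Gamma$ is not effective. Then none of the groups $\pm\Gamma\cdot\Gamma(q)$ is effective. By Theorem~\ref{T.refined}, each of their levels~$r$ is~$1$, a prime power up to~$16$, or~$25$. So each~$r$ divides
$$
n_0=2^4\cdot3^2\cdot5^2\cdot7\cdot11\cdot13,
$$
and Lemma~\ref{L.mixed} shows that $n\mid kn_0$.

For a prime~$\ell$, every prime factor of $\ell^2-1$ is smaller than~$\ell$ or equal to~$3$. So if the largest prime factor of~$n$ exceeded~$13$, it would divide neither~$k$ nor~$n_0$, which is absurd. Hence~$k$ divides
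$$
\operatorname{lcm}(3,8,24,48,120,168)=2^4\cdot3\cdot5\cdot7,
$$
and~$n$ divides $2^8\cdot3^3\cdot5^3\cdot7^2\cdot11\cdot13$. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ba69} A.~Baker, Bounds for the solutions of the hyperelliptic equation, \textit{Proc. Cambridge Philos. Soc.} \textbf{65} (1969), 439--444.

\bibitem{BC70} A.~Baker, J.~Coates, Integer points on curves of genus~1, \textit{Proc. Cambridge Philos. Soc.} \textbf{67} (1970), 595--602.

\bibitem{Bi95} Yu.~Bilu, Effective analysis of integral points on algebraic curves, \textit{Israel J. Math.} \textbf{90} (1995), 235--252.

\bibitem{Bi02} Yu.~Bilu, Baker's method and modular curves, in \textit{A Panorama of Number Theory or The View from Baker's Garden} (G.~W\"ustholz, ed.), Cambridge University Press, 2002, 73--88.

\bibitem{BI11} Yu.~Bilu, M.~Illengo, Effective Siegel's theorem for modular curves, \textit{Bull. London Math. Soc.} \textbf{43} (2011), 673--688. Numbered references are to arXiv:0905.0418.

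\bibitem{Br84} B.~Brindza, On $S$-integral solutions of the equation $y^m=f(x)$, \textit{Acta Math. Hungar.} \textbf{44} (1984), 133--139.

\bibitem{Ca22} Y.~Cai, An explicit bound of integral points on modular curves, \textit{Commun. Math.} \textbf{30} (2022), 161--174.

\bibitem{CP03} C.~J.~Cummins, S.~Pauli, Congruence subgroups of $\mathrm{PSL}(2,\Z)$ of genus less than or equal to~24, \textit{Experiment. Math.} \textbf{12} (2003), 243--255.

\bibitem{Is08} I.~M.~Isaacs, \textit{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem{KL81} D.~S.~Kubert, S.~Lang, \textit{Modular Units}, Springer, 1981.

\bibitem{Me26} J.~B.~Mello, On effective integral points in abelian varieties minus several ample divisors, arXiv:2612.40668.

\bibitem{Se68} J.-P.~Serre, \textit{Abelian $\ell$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem{Se72} J.-P.~Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \textit{Invent. Math.} \textbf{15} (1972), 259--331.

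\bibitem{Se97} J.-P.~Serre, \textit{Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg, 1997.

\bibitem{Sha} M.~Sha, Bounding the $j$-invariant of integral points on certain modular curves, arXiv:1210.3224.

\bibitem{Sh71} G.~Shimura, \textit{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem{Si29} C.~L.~Siegel, \"Uber einige Anwendungen diophantischer Approximationen, \textit{Abh. Preuss. Akad. Wiss.} (1929), Nr.~1.

\bibitem{Wo64} K.~Wohlfahrt, An extension of F.~Klein's level concept, \textit{Illinois J. Math.} \textbf{8} (1964), 529--535.

\end{thebibliography}}

\end{document}
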